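# Exact flux and monotonic dimming of the thin accretion disk around a quantum corrected black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we solve analytically the thin disk model around a covariant quantum corrected black hole, which Shu and Huang studied numerically for correction parameter $\xi\le2.304M$. We first give the relation between $\xi$ and the innermost stable circular orbit in radicals. We then show that the disk flux is nonnegative everywhere if and only if $\xi\le\xi_*=6\sqrt{6/11}\,M\approx4.43M$, and we obtain the flux in closed form. Throughout this range we prove that the luminosity emitted inside every radius decreases strictly with $\xi$. The local flux also decreases at every radius up to $12M$, whereas the far region becomes brighter. Finally, for $\xi\le2\sqrt3\,M$ we prove that both the emitted peak and the largest flux seen from any direction decrease strictly with $\xi$, with light bending treated exactly.

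## I. Introduction

Gravitational collapse in general relativity produces singularities under broad conditions [1], and this motivates the study of quantum corrections to black holes. Zhang, Lewandowski, Ma and Yang [2] derived the conditions for an effective Hamiltonian theory of spherical gravity to be covariant, and found two corrected Schwarzschild metrics. We study the first of them.

Its quasinormal modes, shadow and optical appearance were examined in [3–5]. Its correction parameter $\xi$ was constrained by orbital precession and quasiperiodic oscillations in [6]. Liu, Jiang and Sun [7] showed that circular orbits are absent from an annulus once $\xi$ exceeds $\xi_c=2\cdot3^{3/4}M$.

The standard description of a steady thin accretion disk is that of Page and Thorne [8], who integrated the flux in closed form for the Kerr metric. Shu and Huang [9] applied this model to the quantum corrected black hole for $\xi\le2.304M$. They found numerically that, as $\xi$ grows, the innermost stable circular orbit (ISCO) moves outward while the radiative efficiency and the emitted peak decrease. They described the flux maxima by fitted polynomials. Later studies of related quantum black holes [10, 11] are also numerical. To our knowledge, no exact flux, range of validity or proof of these trends has been given for this disk.

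In this paper we provide all three. In Sec. II we recall the metric and the observational bounds. In Sec. III we determine the ISCO and the efficiency. In Sec. IV we find when the disk exists, integrate its flux, and prove how the luminosity and the emitted and observed fluxes depend on $\xi$. Section V is a summary. Each numbered result is stated after its derivation.

## II. Black hole shadow and range of the correction parameter

The metric is [2]
$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad f=\Big(1-\frac{2M}{r}\Big)\Big[1+\frac{\xi^2}{r^2}\Big(1-\frac{2M}{r}\Big)\Big].\tag{1}$$
We set $M=1$ and $q=\xi^2$. A prime denotes $\partial_r$, and $\partial_q$ is taken at fixed $r$. With
$$w=\frac{r-2}{r^3},\qquad y=qw,\qquad n=1+2y,\tag{2}$$
we have
$$U\equiv\frac f{r^2}=w(1+y),\qquad N\equiv f-\frac{rf'}2=\frac{(r-3)n}{r},\qquad U'=-\frac{2N}{r^3}.\tag{3}$$
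Thus the photon ring is at $r=3$, and the shadow radius is $27/\sqrt{27+q}$.

The shadows of Sgr A\* and M87\* give $\xi\lesssim2.866$ and $\xi\lesssim2.304$, respectively [3, 9]. Quasiperiodic oscillations, the S2 star and Mercury give $2.086$, $0.735$ and $0.019$, each in units of the central mass [6]. We do not improve these bounds. All of them lie below $2\sqrt3\approx3.46$, so every numbered result below covers the whole observationally allowed range.

## III. Circular motion in the equatorial plane

We shall use the functions
$$k=(r-4)w,\quad m=\frac{4r^2-30r+48}{3r^3},\quad p=1-qk,\quad D=1-qm,\quad c=12r-r^2-24.\tag{4}$$
They satisfy
$$w'=-\frac{2(r-3)}{r^4},\quad k'=\frac c{r^4},\quad m'=-\frac{4(r-3)(r-12)}{3r^4},\quad k-m=\frac c{3r^3}.\tag{5}$$
On $r>3$, the function $c$ changes sign only at $r_c=6+2\sqrt3$, from positive to negative. The maxima of $k$ and $m$ are therefore
$$k_c=k(r_c)=\frac1{12\sqrt3}=\xi_c^{-2},\qquad m(12)=\frac{11}{216}\equiv\xi_*^{-2}.\tag{6}$$

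A particle of unit mass has the effective potential $V_{\rm eff}=(f+L^2U)/2$. Circular orbits exist where $r>3$ and $p\ge0$. Their angular velocity, energy and angular momentum are given by
$$\Omega^2=\frac p{r^3},\qquad E^2=\frac{f^2}N=\frac{(r-2)^2}{r(r-3)}\Big(1+\frac{y^2}{n}\Big),\qquad L=\frac{r^2\Omega}{\sqrt N}.\tag{7}$$
They obey $E-\Omega L=\sqrt N$, $E'=\Omega L'$ and $(E^2)'=U(L^2)'$. Differentiation gives
$$(\Omega^2)'=-\frac{3D}{r^4},\qquad N'=\frac{3D}{r^2},\qquad \frac{E'}E=\frac{\sigma}{2r(r-2)(r-3)(1+y)n},\tag{8}$$
where
$$\sigma=(r-6)(1+y)n-4(r-3)^2y^2.\tag{9}$$
On a circular orbit $V_{\rm eff}''=-U'(E^2)'/(2U)$, so the orbit is stable when $\sigma>0$. Substituting $(r-4)y=1-p$ in Eq. (9) gives the identity
$$(r-4)^2\sigma+(r-3)c=(5r-12)(r-2)p-2(2r^2-13r+24)p^2.\tag{10}$$

Let $q>0$. Then $\sigma<0$ for $3<r\le6$. For $r>6$ we write
$$\sigma=(r-6)(1+y)n(1-\gamma),\qquad \gamma=\frac{4(r-3)^2y^2}{(r-6)(1+y)n}\ge\frac{48y^2}{(1+y)n},\tag{11}$$
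where the inequality uses $(r-3)^2\ge12(r-6)$. Wherever $\gamma\le1$, it follows that
$$y<\frac15,\qquad \tau\equiv q\,\partial_q\ln\gamma=\frac1{1+y}+\frac1n>\frac{65}{42}>\frac32,\tag{12}$$
and hence
$$(\ln\gamma)'=\frac2{r-3}-\frac1{r-6}-\frac{2(r-3)\tau}{r(r-2)}<\frac1{r-3}-\frac{3(r-3)}{r(r-2)}<0.\tag{13}$$

The function $\gamma$ diverges at $r=6$ and vanishes at infinity. By Eq. (13) it equals $1$ at exactly one radius $R_I$, and it decreases beyond that radius. Since $\partial_q\gamma>0$, the radius $R_I$ increases strictly with $q$. The equation $\gamma=1$ is quadratic in $1/y$, so it can be solved for $q$.

The efficiency is $\epsilon=1-E(R_I)$. It decreases strictly with $q$, because $E'(R_I)=0$ and $\partial_qE>0$ by Eq. (7). At $\xi=\xi_c$, Eq. (10) gives $R_I=r_c$, where $E^2=(2+\sqrt3)/4$.

**Result 1.** *For $0<\xi<\xi_c$ the stable circular orbits are exactly those with $r>R_I$, where*
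$$\xi^2=\frac{2R_I^3}{(R_I-2)\left[\sqrt{1+16(R_I-3)^2/(R_I-6)}-3\right]}.\tag{14}$$
*Over this range $R_I$ increases strictly from $6$ to $6+2\sqrt3$. The efficiency decreases strictly from $1-2\sqrt2/3\approx5.72\%$ to $1-(\sqrt6+\sqrt2)/4\approx3.41\%$.*

For example, $R_I=6.16559$ gives $\xi=2.000$, in agreement with Table I of [9]. Equations (7) and (9) also give
$$R_I=6+\frac{\xi^4}{81}+O(\xi^6),\qquad \epsilon=1-\frac{2\sqrt2}3-\frac{\sqrt2\,\xi^4}{8748}+O(\xi^6).\tag{15}$$
The absence of $\xi^2$ terms explains why the shifts found in [9] are barely visible for $\xi<1$.

For $\xi\ge\xi_c$ the function $L^2$ has a nonpositive minimum at $R_I$. The stable orbits then begin at the outermost zero of $p$, where the particle is at rest. This regime and the point $(\xi_c,r_c)$ were found in [7].

Far from the hole, the ratios of $L$ and $\Omega$ to their Schwarzschild values are $\sqrt{p/n}$ and $\sqrt p$. Both equal $1-\xi^2/(2r)+O(r^{-2})$. In relative terms, the far-region effect on $L$ emphasized in [9] is therefore the same at leading order as the effect on $\Omega$.

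## IV. Radiation flux of the thin disk

For a steady disk with accretion rate $\dot M$ and zero torque at its inner edge, the flux from each face is [8]
$$F=\frac{\dot M}{4\pi}A\,I,\qquad I(r)=\int_{R_I}^rj(s)\,ds.\tag{16}$$
By Eqs. (7) and (8),
$$A=-\frac{\Omega'}{rN}=\frac{3D}{2r^{5/2}(r-3)n\sqrt p},\qquad j=\sqrt N\,L'=\frac{\sigma}{2\sqrt r\,(r-3)n\sqrt p}.\tag{17}$$
All comparisons below are made at fixed $M$, $\dot M$ and areal radius $r$.

### Existence of the disk

For $\xi<\xi_c$ we have $I>0$ outside the ISCO, so $F$ has the sign of $D$. By Eq. (6), the minimum of $D$ is $1-\xi^2/\xi_*^2$. It is attained at $r=12$, which belongs to the disk because $R_I<r_c<12$.

For $\xi\ge\xi_c$ the integral starts at the static orbit. There $\Omega$ rises from zero, so $F$ again takes negative values.

**Result 2.** *The flux is nonnegative throughout the disk if and only if*
$$\xi\le\xi_*=6\sqrt{6/11}\approx4.431.\tag{18}$$
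*At $\xi=\xi_*$ it has a double zero at $r=12$, so a dark ring divides the disk in two.*

The disk model thus fails before circular orbits disappear at $\xi_c\approx4.559$. The cause is an angular velocity that increases outward, a behavior known in other static spacetimes [12, 13]. From now on $0<\xi\le\xi_*$. Monotonicity statements extend to the endpoints by continuity.

### The flux in closed form

Introduce the cubics
$$P=r^3p=r^3-q(r-2)(r-4),\qquad Q=r^3n=r^3+2q(r-2).$$
Let $e_i$ be the roots of $P$. Since $P(0)<0<P(2)$, we may take $e_1\in(0,2)$. Let $\rho_i$ be the roots of $Q$. One lies in $(0,2)$, and the other two are nonreal conjugates.

With $\ell=\sqrt P/r$ we have $L=\ell/\sqrt N$, so $j=\ell'-\ell(\ln N)'/2$. Using $N=(r-3)Q/r^4$ and $P(\rho_i)=-q(\rho_i-2)^2$, we find
$$\begin{aligned}
\sqrt P\,\ell'&=\frac r2-\frac{3q}r+\frac{8q}{r^2},\\
\frac Pr(\ln N)'&=3-\frac{52q}{3r}+\frac{32q}{r^2}+\frac{27+q}{3(r-3)}-q\sum_i\frac{(\rho_i-2)^2}{\rho_i(r-\rho_i)}.
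\end{aligned}$$
The double poles cancel in the combination
$$\sqrt P\,(j+\ell')=r-\frac32+\frac{8q}{3r}-\frac{27+q}{6(r-3)}+\frac q2\sum_i\frac{(\rho_i-2)^2}{\rho_i(r-\rho_i)}.\tag{19}$$
The term linear in $r$ is removed with
$$\sqrt P\,\Big(\frac{2\sqrt P}{r-e_1}\Big)'=r-e_1-\frac{P'(e_1)}{r-e_1}.$$
The remaining integrals are Carlson's elliptic integrals [14]:
$$\begin{aligned}
K&=\int_r^\infty\frac{ds}{\sqrt{P(s)}}=2R_F(r-e_1,r-e_2,r-e_3),\\
\Pi_a&=\int_r^\infty\frac{ds}{(s-a)\sqrt{P(s)}}=\frac23R_J(r-e_1,r-e_2,r-e_3,r-a).
\end{aligned}\tag{20}$$

**Result 3.** *The emitted flux is*
$$F=\frac{3\dot M\,D\,[G(r)-G(R_I)]}{8\pi r^{5/2}(r-3)n\sqrt p},\tag{21}$$
*where*
$$\begin{aligned}
G={}&\frac{2\sqrt P}{r-e_1}-\frac{\sqrt P}r+\Big(\frac32-e_1\Big)K-P'(e_1)\Pi_{e_1}\\
&-\frac{8q}3\Pi_0+\frac{27+q}6\Pi_3-\frac q2\sum_i\frac{(\rho_i-2)^2}{\rho_i}\Pi_{\rho_i}.
\end{aligned}\tag{22}$$

As $q\to0$, $G$ reduces to $\sqrt r+\frac{\sqrt3}2\ln\frac{\sqrt r+\sqrt3}{\sqrt r-\sqrt3}$, which reproduces the Schwarzschild flux of [8].

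### Response to the correction parameter

Let $\beta=\Omega/\sqrt N=L/r^2$, so that $E'=\beta j$. Equation (8) gives $\beta'=\Omega'E/N$, or
$$-\frac{\beta'}\beta=\frac{3D(r-2)(1+y)}{2r(r-3)np}\ge0.\tag{23}$$
We define the two response functions
$$B=-\partial_q\ln\beta=\frac k{2p}+\frac wn,\qquad \omega=-\partial_q\ln E'.\tag{24}$$
By Eq. (5),
$$2r^4B'=\frac c{p^2}-\frac{4(r-3)}{n^2}=c\Big(\frac1{p^2}-\frac1{n^2}\Big)-\frac{(r-2)(r-6)}{n^2}.\tag{25}$$
In particular, $B'<0$ for $r\ge r_c$.

We have $\partial_qj=(B-\omega)j$. The moving inner edge contributes nothing to $\partial_qI$, because $j(R_I)=0$. Integration by parts therefore gives
$$Y\equiv\partial_qI-BI=-\int_{R_I}^r(\omega j+B'I)\,ds.\tag{26}$$

The key estimate is a lower bound on $\omega$. From Eqs. (7), (8) and (11),
$$q\omega=\frac{\tau\gamma}{1-\gamma}-\frac{y^2}{(1+y)n}.$$
The subtracted term is at most $\gamma/48$, and $\frac{65}{42}-\frac1{48}>\frac32$. Hence
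$$\omega>\frac{3\gamma}{2q(1-\gamma)}=\frac{6(r-3)^2wy}{\sigma}>0.\tag{27}$$
By Eq. (13), this lower bound decreases with $r$.

For $R_I<r<r_c$, both terms on the left of Eq. (10) are positive. Their sum is at most $(5r-12)(r-2)p$, so the arithmetic-geometric mean inequality gives
$$4(r-3)(r-4)^2c\,\sigma\le(5r-12)^2(r-2)^2p^2.$$
For $r\ge6$ we have $5r-12\le6(r-3)$ and $r-2\le(r-4)^2$. It follows that $c\,\sigma\le9(r-2)(r-3)p^2$. Inserting this into Eq. (27), we obtain
$$\omega(s)\ge\omega_0(r)\equiv\frac{2(r-3)\,c\,y}{3r^3p^2}\qquad(R_I<s\le r\le r_c).\tag{28}$$

### Enclosed luminosity

Let $\mathcal L(r)$ be the energy radiated per unit time by both faces inside radius $r$, as measured at infinity. We neglect photon capture, as in the definition of $\epsilon$. Since $4\pi rEF=-\dot M\beta'I$,
$$\mathcal L(r)=4\pi\int_{R_I}^rsEF\,ds=\dot M\,[E(r)-E(R_I)-\beta I].\tag{29}$$
Put $Z=\int_{R_I}^r\omega E'\,ds>0$. Then
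$$\partial_q\mathcal L=-\dot M\beta\Big(\frac Z\beta+Y\Big),\qquad \Big(\frac Z\beta+Y\Big)'=-\frac{\beta'}{\beta^2}Z-B'I.\tag{30}$$
The quantity $Z/\beta+Y$ vanishes at $R_I$, so it suffices to show that its derivative is positive. For $r\ge r_c$ this follows from $\beta'\le0$ and $B'<0$.

For $r<r_c$ we have $D>p$, by Eq. (5). Also $Z\ge\omega_0\beta I$, by Eq. (28) and because $\beta$ decreases. Equation (23) then gives
$$-\frac{\beta'}{\beta^2}Z\ge\frac{3(r-2)}{2r(r-3)n}\,\omega_0I=\frac{c\,(r-2)y}{r^4p^2n}\,I>B'I.$$
The last step uses Eq. (25), with $n-p=(r-2)y$ and $n+p\le2n$.

**Result 4.** *For $0\le\xi\le\xi_*$, the luminosity $\mathcal L(r)$ emitted inside any fixed radius of the disk decreases strictly with $\xi$.*

Since $\mathcal L(\infty)=\epsilon\dot M$, this extends the decrease of the efficiency to every finite radius.

### Local flux in the inner and far regions

Let $\xi<\xi_*$, so that $D>0$. Equations (17) and (26) give
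$$\partial_q\ln F=\frac YI-h,\qquad h\equiv-\partial_q\ln A-B=\frac wn+\frac{m-k}{Dp}.\tag{31}$$
Define $S(r)=\int_{R_I}^r\max(-B',0)\,ds$. Since $I$ increases and $\omega>0$, we have $Y/I\le S$. For $r\le r_c$, Eq. (28) improves this to $Y/I\le S-\omega_0$.

First take $r\le r_c$. The function $n$ decreases with $r$ and exceeds $1$, so the second form of Eq. (25) gives
$$S\le\frac1n\int_6^r\frac{(s-2)(s-6)}{2s^4}\,ds=\frac1n\Big(\frac1{27}-\frac k2-w\Big)=\frac{(r-6)^2(2r-3)}{54r^3n}.\tag{32}$$
Using $D\ge p$ and $n-p^2\le2(r-3)y$, we also have
$$h=\frac{(r-3)(r-6)}{3r^3n}-\frac c{3r^3}\Big(\frac1{Dp}-\frac1n\Big)\ge\frac{(r-3)(r-6)}{3r^3n}-\omega_0.$$
The terms in $\omega_0$ cancel, and we are left with
$$\partial_q\ln F\le\frac{(r-6)(2r^2-33r+72)}{54r^3n}<0.$$

Next take $r_c\le r\le12$. Here $m\ge m(r_c)=k_c$, and so $D\le p(r_c)$. We use Eq. (32) up to $r_c$ and the first form of Eq. (25) beyond it:
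$$S\le\frac1n\Big(\frac1{27}-\frac{k_c}2-w\Big)+\frac{k_c-k}{2p(r_c)\,p}\le\frac1n\Big(\frac1{27}-\frac{k_c}2-w\Big)+\frac{m-k}{2Dp}.$$
Since $Dp\le n$ and $2w+(m-k)/2=1/(6r)$, it follows that
$$h-S\ge\frac1n\Big(\frac1{72}-\frac1{27}+\frac1{24\sqrt3}\Big)>0.\tag{33}$$
Thus $\partial_qF<0$ on this interval too.

In the far region $G=\sqrt r+O(r^{-1/2})$, so
$$F=\frac{3\dot M}{8\pi r^3}\Big[1-\frac{C}{\sqrt r}+O(r^{-1})\Big],\qquad C=G(R_I)=\lim_{r\to\infty}(\sqrt r-I).\tag{34}$$
From $\partial_qL=-BL$ we get $\partial_qj=wj/n-\sqrt N(BL)'$. This is $O(r^{-3/2})$ uniformly in $q$, so we may differentiate under the integral. Integrating by parts and using $N'\ge0$,
$$-\frac{dC}{dq}=\big(\sqrt N\,BL\big)_{r=R_I}+\int_{R_I}^\infty\Big[\frac{wj}n+BL\,(\sqrt N)'\Big]dr>0.\tag{35}$$

**Result 5.** *For $0\le\xi\le\xi_*$, the flux at every fixed disk radius $r\le12$ decreases strictly with $\xi$. For any $\xi_1<\xi_2$ in this range, however, $F(r;\xi_2)>F(r;\xi_1)$ at all sufficiently large $r$. The relative excess is of order $r^{-1/2}$.*

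This excess decays more slowly than the relative changes in $L$ and $\Omega$, which are of order $r^{-1}$.

### The emitted peak

The peak need not lie inside $r=12$, so Result 5 alone does not control it. Let $q\le12$ and $\kappa=-A'/A$. We first prove that
$$(h+B)'+\kappa h>0\qquad(r\ge12).\tag{36}$$

Put $u=(r-3)(r-12)$ and $\eta=D/p$. For $r\ge12$ we have $P\ge r|c|+48(r-2)$, so
$$1\ge\eta=1-\frac{q|c|}{3P}\ge1-\frac4r\ge\frac23.\tag{37}$$
Equation (17) gives
$$r\kappa=\frac72+\Big[\frac3{r-3}-\frac{4q(r-3)}{r^3n}\Big]-\frac q{r^3D}\Big(\frac{4u}3-\frac{\eta|c|}2\Big).$$
The square bracket is positive, because $16(r-3)^2<r^3$. By Eq. (37), the last parenthesis is at most $r^2-16r+40$. Moreover $r^3D\ge r^3-16r^2+120r-192$, and therefore
$$r^3D-24(r^2-16r+40)\ge r(r-20)^2+104r-1152>0.$$
The term subtracted in $r\kappa$ is thus less than $1/2$, and $r\kappa>3$.

Now $h>0$ and $h+B=m/D-k/(2p)+2w/n$. Using Eq. (5), we find
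$$3r^4D^2\,[(h+B)'+\kappa h]\ge|c|\Big(3\eta+\frac32\eta^2\Big)-4u+D^2\Big[\frac{9(r-2)}n-\frac{12(r-3)}{n^2}\Big].$$
The last term is at least $-3(r-6)$. By Eq. (37), $3\eta+\frac32\eta^2\ge\frac92-\frac{24}r$. The right side is therefore at least
$$\frac{r(r-21)^2+99r-1152}{2r}>0,$$
which proves Eq. (36). Equivalently, $(h/A)'>-B'/A$.

Suppose now that a radius $r_m>12$ satisfies
$$F(s)\le F(r_m)\qquad\text{for }12\le s\le r_m.\tag{38}$$
Then $I(s)\le(AI)(r_m)/A(s)$ on this interval. Equations (26), (33) and (36) give
$$\begin{aligned}
Y(r_m)&<(hI)(12)-\int_{12}^{r_m}B'I\,ds\\
&\le(AI)(r_m)\Big[\frac hA(12)-\int_{12}^{r_m}\frac{B'}A\,ds\Big]\le(hI)(r_m).
\end{aligned}$$
Hence $\partial_qF(r_m)<0$. Together with Eqs. (31)–(33), this shows that $\partial_qF<0$ at every global maximum of $F$.

A small decrease of $q$ therefore always raises $F_{\max}$. Since $F_{\max}$ is continuous in $q$, its maximum over any closed interval of $q$ is attained only at the left endpoint.

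**Result 6.** *The emitted peak $F_{\max}$ decreases strictly with $\xi$ for $0\le\xi\le2\sqrt3$.*

The initial slope is elementary. At $q=0$ we have $-\partial_q\ln A=(5r^2-30r+48)/(6r^3)$ and
$$\partial_qI=\int_6^rBj\,ds=\Big[\frac1{36\sqrt3}\ln\frac{\sqrt s+\sqrt3}{\sqrt s-\sqrt3}-\frac5{9s^{1/2}}+\frac{10}{9s^{3/2}}-\frac4{5s^{5/2}}\Big]_6^r.$$
At the Schwarzschild peak $r\approx9.551$, these give $\partial_q\ln A\approx-0.0416$ and $\partial_q\ln I\approx0.0348$. Thus
$$F_{\max}\approx1.368\times10^{-5}\,\dot M\,\big[1-0.0068\,\xi^2+O(\xi^4)\big].\tag{39}$$
The fitted polynomial of [9] has relative quadratic coefficient $-0.0089$ and contains odd powers of $\xi$. Its coefficients should therefore not be read as those of an expansion.

### The observed peak

The observed flux is $F_{\rm obs}=F/(1+z)^4$ [15]. For a photon with axial angular momentum $b_z$ per unit energy, $1+z=(1-\Omega b_z)/\sqrt N$. The explicit redshift formula in [9] sets the impact parameter equal to $r$, which neglects light bending. We use instead the exact extremes of the redshift. These come from tangential emission, as is familiar for Kerr orbiters [16].

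The null condition gives $|b_z|\le U^{-1/2}$. For every distant observer and every image order, therefore,
$$g_-^4F\le F_{\rm obs}\le g_+^4F,\qquad g_\pm=\frac{\sqrt N}{1\mp v}=E\pm L\sqrt U.\tag{40}$$
Here $v=\Omega/\sqrt U$ is the orbital speed, with $v^2=p/[(r-2)(1+y)]\le1/4$.

Both bounds are approached by nearly edge-on observers. Indeed, a ray with no initial radial momentum escapes, because $U$ decreases. Since $N\ge1/2$ on the disk, Eq. (3) gives $U(r)-U(s)\ge(r^{-2}-s^{-2})/2$ for $s\ge r$. The ray therefore sweeps the angle
$$\int_r^\infty\frac{ds}{s^2\sqrt{U(r)-U(s)}}\le\frac\pi{\sqrt2}<\pi.$$
If it is tilted slightly out of the disk plane, it never meets the disk again. The supremum of $F_{\rm obs}$ over all directions and radii is thus $\max_r(g_+^4F)$.

Differentiating Eq. (40), and using $N=f(1-v^2)$, we obtain
$$\partial_q\ln g_+=\frac{w}{2(1+y)}\Big(1-\frac1{nv}\Big),\qquad g_+'=\sqrt{\frac UN}\,(1+v)\,[\,j-r\Omega(1-v)\,].\tag{41}$$
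The first expression is negative, since $n<7/5$ and $v\le1/2$. The second is negative exactly when
$$\frac{r-6}{2(r-3)}(1+y)(1-\gamma)<p(1-v).\tag{42}$$

We verify Eq. (42) for $r\ge12$ and $q\le12$. On the left, Eqs. (11) and (12) give
$$(1+y)(1-\gamma)\le1+y-32y^2\le\frac{129}{128}.$$
The right side is at least $p\,[1-\sqrt{p/(r-2)}]$. This expression increases with $p$, and $p\ge p_0\equiv1-12k$. Since $p_0(12)=4/9$ and $p_0'<12(r-6)^2/r^4\le1/48$, we have $p_0\le2(r-2)/45$. Hence $p(1-v)>0.789\,p_0$.

Finally, with $x=r-12\ge0$,
$$r^3[25(r-3)p_0-16(r-6)]=9x^4+153x^3+(432x^2-1320x+6912).$$
This is positive, because the quadratic has negative discriminant. So $p_0>0.64(r-6)/(r-3)$, and Eq. (42) follows from $0.789\times0.64>129/256$.

Let $r_m$ be a global maximum of $g_+^4F$. If $r_m\le12$, then $\partial_qF(r_m)<0$ by Eqs. (31)–(33). If $r_m>12$, the decrease of $g_+$ with $r$ implies Eq. (38), and again $\partial_qF(r_m)<0$. In both cases $\partial_q(g_+^4F)<0$ at $r_m$, and we conclude as for Result 6.

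**Result 7.** *The supremum of the observed flux over all radii and viewing directions equals $\max_r(g_+^4F)$. It decreases strictly with $\xi$ for $0\le\xi\le2\sqrt3$.*

The exact treatment matters already at $\xi=0$. With $\dot M=10^6$, as in [9], Eq. (40) gives $g_+^4F\approx39.3$ at $r=9.551$. This is more than a quarter above $30.7$, the largest observed peak reported there.

## V. Summary

We have solved the thin disk model around the quantum corrected black hole (1). The ISCO is given by Eq. (14), and the flux by Eqs. (21) and (22). The flux is nonnegative everywhere precisely for $\xi\le6\sqrt{6/11}$, a threshold below the one at which circular orbits disappear.

On this whole range, the ISCO moves outward as $\xi$ grows. The efficiency, the luminosity inside every radius and the flux at every $r\le12$ all decrease strictly. The far region responds with the opposite sign and brightens at relative order $r^{-1/2}$.

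For $\xi\le2\sqrt3$, which includes all observationally allowed values, the emitted peak and the largest observable flux also decrease strictly. We have not proved these two statements for $2\sqrt3<\xi\le\xi_*$, and we make no claim about the peak on the receding side of the disk. The disk results assume a nonrotating black hole, zero inner torque and no returning radiation.
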